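\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\Un}{\mathsf{U}}
\newcommand{\An}{\mathsf{A}}
\newcommand{\Kn}{\mathsf{K}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\germ}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Mov}{Mov}

\begin{document}

\title[Groups of units as complete invariants]{A Boolean inverse monoid with at least four points in every orbit is determined by its group of units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two Boolean inverse monoids whose groupoids have at least four points in every orbit are isomorphic if and only if their groups of units are isomorphic.
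Equivalently, the topological full group is a complete invariant for such groupoids, which need not be effective, minimal, Hausdorff or second countable.
For fundamental monoids three points suffice.
Both bounds are optimal, even for Tarski inverse monoids.
Every isomorphism between the groups of units is built from an isomorphism of the monoids, a homomorphism into the centre, and the outer automorphism of $\Sym(6)$.
When all orbits have at least seven points, the last ingredient disappears and the group of units may be replaced by any subgroup containing the alternating full group.
\end{abstract}

\maketitle

\section{Introduction}

Non-commutative Stone duality identifies Boolean inverse monoids with ample groupoids having a compact space of identities.
The group of units of the monoid becomes the topological full group of the groupoid.
This paper determines when that group, as an abstract group, remembers the monoid.

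Lawson \cite{Lawson16} proved that three classes of structure are equivalent: the $0$-simplifying fundamental Tarski inverse monoids; the minimal, effective, second countable Hausdorff \'etale groupoids over the Cantor space; and a class of minimal full groups of homeomorphisms.
By Matui's isomorphism theorem \cite[Theorem~3.10]{Matui}, proved algebraically in \cite{Lawson17}, the abstract group is a complete invariant for this class.
The Hausdorff condition can be dropped, and any subgroup containing the alternating full group serves equally well \cite{Nek,MB}.
Medynets \cite{Med} and Nyland and Ortega \cite{NO} replaced minimality by two conditions: all orbits have at least three points, and every non-empty open set meets some orbit twice.
Behind these results lies the work of Rubin \cite{Rubin1,Rubin2}.
In particular, as is explained in the introduction to \cite{Med}, it follows from \cite[Theorem~4.5(c)]{Rubin2} that isomorphisms between full groups on the Cantor space are spatial if all orbits have at least three points and the points with six-point orbits form a nowhere dense set.

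All these theorems concern groups of homeomorphisms, and so they assume that the monoid is fundamental or, equivalently, that the groupoid is effective.
Beyond that case, the results known to us treat particular families.
Ore \cite{Ore} studied the automorphisms of wreath products by finite symmetric groups.
Brothier \cite{Brothier} and De Nicola Larsen \cite{DNL} proved that isomorphisms between certain split extensions of Thompson's group $V$ are spatial up to a homomorphism into the centre.
These extensions include labelled Thompson groups, which are full groups of non-effective groupoids \cite{PW}.

We shall show that no hypothesis is needed other than a lower bound on the size of the orbits, and that the correct bound is four.
Our main contribution is the removal of effectiveness.
In the effective case, where the correct bound is three, what we add to Rubin's theorem is the treatment of six-point orbits and of non-compact spaces of identities.
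The theorems are stated at the end of Section~2.

\section{Basic definitions}

An {\em ample groupoid} is an \'etale groupoid $G$ whose space of identities $X$ is Hausdorff and has a basis of compact-open sets.
We do not assume that $G$ is Hausdorff.
The domain and range maps are denoted by $\dd$ and $\rr$.
A {\em bisection} is a subset of $G$ on which both are injective.
The compact-open bisections form a Boolean inverse semigroup $S$, and every Boolean inverse semigroup arises in this way from an ample groupoid that is unique up to isomorphism \cite{LL,Lawson22}.
The semigroup $S$ is a monoid precisely when $X$ is compact.
It is {\em fundamental}, meaning that only idempotents commute with all idempotents, precisely when $G$ is {\em effective}, meaning that the interior of its isotropy is $X$.
It is a {\em Tarski inverse monoid} precisely when $G$ is second countable and Hausdorff and $X$ is the Cantor space, and such a monoid is {\em $0$-simplifying} precisely when all orbits are dense \cite{Lawson16}.

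By the {\em orbits} of $S$ we mean the orbits of $G$ in $X$.
For a monoid, compactness shows that all orbits have at least $n$ points if and only if, for some $m$, there are elements $s_{ij}\in S$ such that
\begin{equation}\label{eq:orbits}
1=e_{1}\vee\dots\vee e_{m},\qquad s_{ij}^{-1}s_{ij}=e_{i},\qquad s_{ij}^{-1}s_{ik}=0
\qquad (i\leq m,\ \ j,k\leq n,\ \ j\neq k).
\end{equation}

The {\em topological full group} $\Un(G)$ consists of the open bisections $g$ with $\dd(g)=\rr(g)=X$ that agree with $X$ over the complement of a compact set.
When $S$ is a monoid, this is its group of units $\Un(S)$.
The {\em germ} $[g]_{x}$ is the unique arrow of $g$ with domain $x$.
Putting $gx=\rr([g]_{x})$ defines an action on $X$, and $[gh]_{x}=[g]_{hx}[h]_{x}$.
If two elements have the same germ at $x$, then they have the same germs near $x$.
Denote the kernel of the action by $\Kn(G)$ and put $\Kn(G)_{x}=\{[k]_{x}\colon k\in\Kn(G)\}$.
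This group consists of the arrows at $x$ in the interior of the isotropy.
In particular, it contains $[g]_{x}$ whenever $g$ fixes a neighbourhood of $x$ pointwise.\\

\noindent
{\bf Definition.} An ample groupoid $G$, or its Boolean inverse semigroup, is {\em spacious} if every orbit has at least three points and $\Kn(G)_{x}$ is trivial whenever the orbit of $x$ has exactly three points.\\

Thus $G$ is spacious if all its orbits have at least four points, and also if it is effective and all its orbits have at least three points.

The next notions are due to Nekrashevych \cite{Nek}.
A {\em multisection of degree $n$} is a list of compact-open bisections $s_{1},\dots,s_{n}$ with a common domain $e=s_{1}$ and pairwise disjoint ranges.
We call $e$ its {\em base} and the union of the ranges its {\em support}.
It defines a homomorphism $\Sym(n)\to\Un(G)$, which sends $\sigma$ to $\bigcup_{i}s_{\sigma(i)}s_{i}^{-1}$ extended by identities off the support.
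The images of $(1\,2)$ for $n=2$ and of $(1\,2\,3)$ for $n=3$ are the {\em transpositions} and {\em $3$-cycles of $G$}.
Thus $c$ is a $3$-cycle with base $e$ precisely when $c^{3}=1$, the sets $e,ce,c^{2}e$ are disjoint, and $[c]_{x}=x$ off their union.
The $3$-cycles generate the {\em alternating full group} $\An(G)$, which is normal in $\Un(G)$ and is contained in its commutator subgroup.

Let $R_{n}$ be the groupoid $\{1,\dots,n\}^{2}$, and fix an outer automorphism $\alpha$ of $\Sym(6)$.
Suppose that $G$ is a disjoint union of open subgroupoids $G_{1}$ and $G_{2}\cong B\times R_{6}$, where $B$ is a space, possibly empty.
Then $\Un(G)=\Un(G_{1})\times C_{c}(B,\Sym(6))$, where $C_{c}$ denotes the locally constant functions with compact support.
We call the automorphism $(g,b)\mapsto(g,\alpha\circ b)$ of $\Un(G)$ a {\em twist}.

We can now state our results.

\begin{theorem}\label{thm:ONE}
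Spacious Boolean inverse monoids are isomorphic if and only if their groups of units are isomorphic.
In particular, this holds for monoids whose orbits all have at least four points, and for fundamental monoids whose orbits all have at least three points.
\end{theorem}

This is an immediate consequence of the following description of the isomorphisms.

\begin{theorem}\label{thm:TWO}
Let $G$ and $H$ be spacious ample groupoids with $\sigma$-compact spaces of identities, and let $\theta\colon\Un(G)\to\Un(H)$ be a group isomorphism.
Then there are an isomorphism of topological groupoids $\Phi\colon G\to H$, a twist $\tau$ of $\Un(G)$, and a homomorphism $z$ from $\Un(G)$ to the centre of $\Un(H)$ such that
$$\theta(g)=z(g)\,\Phi(\tau(g))\qquad\text{for all }g\in\Un(G).$$
If no non-empty open set of identities of $G$ consists of points with six-point orbits, then $\tau$ is the identity and $\sigma$-compactness is not needed.
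\end{theorem}

The factor $z$ does occur.
For example, $\Un(R_{n}\times\mathbb{Z}/2)=\mathbb{Z}/2\wr\Sym(n)$ has an automorphism that multiplies each element inducing an odd permutation by the central involution.
The next theorem applies, in particular, to commutator subgroups.

\begin{theorem}\label{thm:THREE}
Let $G$ and $H$ be ample groupoids whose orbits all have at least seven points.
Let $\An(G)\leq\Gamma\leq\Un(G)$ and $\An(H)\leq\Delta\leq\Un(H)$, and let $\theta\colon\Gamma\to\Delta$ be a group isomorphism.
Then there are an isomorphism of topological groupoids $\Phi\colon G\to H$ and a homomorphism $z$ from $\Gamma$ to the centre of $\Un(H)$ such that $\theta(g)=z(g)\Phi(g)$ for all $g\in\Gamma$.
\end{theorem}

\begin{theorem}\label{thm:FOUR}
The hypotheses above are sharp in the following sense.
\begin{enumerate}
\item There are non-isomorphic Tarski inverse monoids with isomorphic groups of units, such that all orbits have at least four points in one and at least three in the other.
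\item There are non-isomorphic fundamental Tarski inverse monoids with isomorphic groups of units, such that all orbits have at least three points in one and at least two in the other.
\item There are non-isomorphic principal ample groupoids, with six points in every orbit, whose topological full groups are isomorphic. Thus $\sigma$-compactness cannot be omitted from Theorem~\ref{thm:TWO}.
\item Seven cannot be replaced by six in Theorem~\ref{thm:THREE}.
\end{enumerate}
\end{theorem}

Part (4) concerns the form of the isomorphisms.
We do not determine the least bound under which $\An(G)$ alone determines $G$.

Theorem~\ref{thm:ONE} shows that all $0$-simplifying Tarski inverse monoids, fundamental or not, are classified by their groups of units.
Because it needs neither countability nor minimality, it also applies to ultrapowers.

\begin{corollary}
Let $S$ and $T$ be Boolean inverse monoids whose orbits all have at least four points.
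Then $S$ and $T$ are elementarily equivalent monoids if and only if $\Un(S)$ and $\Un(T)$ are elementarily equivalent groups.
\end{corollary}
\begin{proof}
The group of units is definable, which gives one implication.
Conversely, elementarily equivalent groups have isomorphic ultrapowers by the Keisler--Shelah theorem \cite{Shelah}.
These are the groups of units of the corresponding ultrapowers of $S$ and $T$, which are Boolean inverse monoids satisfying (\ref{eq:orbits}) with $n=4$.
By Theorem~\ref{thm:ONE}, the ultrapowers of $S$ and $T$ are isomorphic.
\end{proof}

\section{A dictionary between arrows and units}

This section collects the tools we need.
Throughout it, $G$ is an ample groupoid whose orbits all have at least three points, and $\Gamma$ is a subgroup of $\Un(G)$.
We assume that either $\Gamma=\Un(G)$, or $\An(G)\leq\Gamma$ and all orbits have at least seven points.

For $x\in X$ and a clopen set $e\subseteq X$, put
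$$\Gamma^{0}_{x}=\{g\in\Gamma\colon [g]_{x}=x\},\qquad
\Gamma_{G}(e)=\{g\in\Gamma\colon [g]_{x}=x\text{ for all }x\notin e\}.$$
The groups $\Gamma_{G}(e)$ and $\Gamma_{G}(X\setminus e)$ commute, and $g\Gamma_{G}(e)g^{-1}=\Gamma_{G}(ge)$.
The {\em restriction} $k|_{e}$ of $k\in\Kn(G)$ has the germs of $k$ on $e$ and identity germs elsewhere.
Restriction to $e$ is an endomorphism of $\Kn(G)$.
Similarly, if $c$ is a $3$-cycle and $d$ is a compact-open subset of its base, then $c_{d}$ denotes the $3$-cycle obtained by restricting the multisection to $d$.
If the base is partitioned into such sets $d$, then $c$ is the product of the $c_{d}$.

Write $\Gamma_{x}$ for the stabilizer of $x$, write $O_{x}$ for its orbit, and put $\Mov(g)=\{x\colon gx\neq x\}$.
For an orbit $O$, the action $\pi_{O}\colon\Gamma\to\Sym(O)$ has kernel $N_{O}$ and image $P_{O}$.
The group of finitary even permutations of $O$ is $\Alt(O)$.

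Any arrows $x=\gamma_{1},\gamma_{2},\dots,\gamma_{n}$ with domain $x$ and distinct ranges lie in a multisection.
By shrinking the base, we can make its support avoid any closed set that contains none of the points $\rr(\gamma_{i})$.
We use this constantly.

\begin{lemma}\label{lem:basic} \mbox{}
\begin{enumerate}
\item Every arrow $\gamma$ is a germ of an element of $\An(G)$.
If $x'\neq\dd(\gamma),\rr(\gamma)$, then $\gamma$ is a germ of a product of transpositions whose supports omit $x'$.
If its orbit has at least four points, then we may use $3$-cycles instead.
In particular, $\gamma$ is a germ of an element of $\Gamma^{0}_{x'}$.
\item Every even permutation of a finite subset of an orbit $O$ extends to an element of $P_{O}$.
So $P_{O}$ is highly transitive if $O$ is infinite and contains $\Alt(O)$ if $O$ is finite.
In the finite case $P_{O}=\Sym(O)$ if $\Gamma=\Un(G)$.
\item If $\Gamma_{x}\leq\Gamma_{x'}$ then $x=x'$. Distinct finite orbits $O$ have distinct kernels $N_{O}$.
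\item The sets $\Mov(g)$, for $g\in\Gamma$, generate the topology of $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) An arrow between distinct points lies in a transposition.
It also lies in a $3$-cycle, whose third point may be any other point of the orbit.
A loop at $x$ is a product of two such arrows through a point other than $x$ and $x'$.

(2) and (3) Use transpositions or $3$-cycles whose supports avoid the finitely many points that are to be fixed.

(4) Given a neighbourhood of $x$, there are two transpositions, or two $3$-cycles if the orbit of $x$ has at least five points, whose supports intersect in a smaller neighbourhood of $x$.
\end{proof}

A set is {\em wandering} if it meets each orbit at most once.
Let $W_{X}$ be the union of the wandering compact-open subsets of $X$.
It is open and invariant.
If $g$ fixes a point of $W_{X}$, then it fixes a neighbourhood of that point pointwise.

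\begin{lemma}\label{lem:wander}
Let $u$ be an open set that meets each orbit in at most $m$ points.
If $x\in u$ and $|O_{x}\cap u|=m$, then $x\in W_{X}$.
\end{lemma}
\begin{proof}
Take a multisection of degree $m$ with support in $u$ and base containing $x$.
An orbit meeting the base twice would meet $u$ in at least $2m$ points.
\end{proof}

The next lemma is a form of the familiar double commutator argument.

\begin{lemma}\label{lem:derived}
The groups $\Kn(G)$ and $\Kn(G)\cap\Gamma$ have the same commutator subgroup, and this subgroup is closed under restriction.
\end{lemma}
\begin{proof}
The commutator subgroup of $\Kn(G)$ is preserved by all endomorphisms, and so by restrictions.
By compactness, it is generated by commutators $[k,l]$ where $k$ and $l$ have identity germs off the base $e$ of some $3$-cycle $c$.
The elements $[k,c]$ and $[l,c^{-1}]$ lie in $\Kn(G)\cap\An(G)$.
They agree on $e$ with $k$ and $l$, and have identity germs off $e\cup ce$ and $e\cup c^{-1}e$, respectively.
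Hence their commutator is $[k,l]$.
\end{proof}

We quote two results.
The first lists classical facts about permutation groups; see \cite[Sections~7.2 and~8.2]{DM}.

\begin{proposition}\label{prop:classical} \mbox{}
\begin{enumerate}
\item A non-trivial normal subgroup of a highly transitive group on an infinite set is highly transitive.
Together with the simplicity of the alternating groups, this shows that if $|O|\geq5$ then every non-trivial subnormal subgroup of $P_{O}$ has trivial centralizer in $\Sym(O)$.
\item Let $\Alt(O)\leq P\leq\Sym(O)$ and $\Alt(O')\leq P'\leq\Sym(O')$, where $|O|,|O'|\geq3$.
An isomorphism $P\to P'$ carrying $\Alt(O)$ onto $\Alt(O')$ is induced by a bijection $O\to O'$, except possibly when $|O|=|O'|=6$.
\item The outer automorphisms of $\Sym(6)$ form one coset of the inner ones.
They exchange the cycle types $2$ and $2^{3}$, exchange the types $3$ and $3^{2}$, preserve the type $2^{2}$, and carry point stabilizers to transitive subgroups.
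\end{enumerate}
\end{proposition}

A group of automorphisms of a Boolean algebra has {\em many involutions} if, for each $a\neq0$, it contains an involution that fixes every element disjoint from $a$.

\begin{theorem}[Fremlin {\cite[384D]{Fremlin}}]\label{thm:fremlin}
Let a group act faithfully, with many involutions, on each of two complete Boolean algebras.
Then there is an equivariant isomorphism between the algebras.
\end{theorem}

This isomorphism is unique.
Indeed, a non-trivial automorphism moves some $a\neq0$ to an element disjoint from $a$, and so fails to commute with an involution chosen for $a$ as above.

\section{Proof of Theorems~\ref{thm:TWO} and~\ref{thm:THREE}}

We prove the two theorems together.
Let $X$ and $Y$ be the spaces of identities of $G$ and $H$.
Using $\theta$, we regard a single group $\Gamma$ as a subgroup of both $\Un(G)$ and $\Un(H)$, and we distinguish two cases.
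\begin{description}
\item[{\rm (U)}] $G$ and $H$ are spacious and $\Un(G)=\Gamma=\Un(H)$.
\item[{\rm (A)}] All orbits have at least seven points, and $\Gamma$ contains $\An(G)$ and $\An(H)$.
\end{description}
Germs in $G$ are written $[g]_{x}$ and germs in $H$ are written $\germ{g}_{y}$.
The notation $\Gamma^{0}_{x}$ always refers to germs in $G$.
The hypotheses are symmetric, so each result below also holds with $G$ and $H$ interchanged.

We first match the kernels of the two actions, then the points, and finally the arrows.

\subsection{The kernel}

Put $D_{G}=\Kn(G)$ in case (U), and $D_{G}=[\Kn(G),\Kn(G)]$ in case (A).
By Lemma~\ref{lem:derived}, this is a normal subgroup of $\Gamma$ that is closed under restriction in $G$.
The following result is the one that fails for the monoids of Theorem~\ref{thm:FOUR}(1).

\begin{proposition}\label{prop:kernel}
An element of $\Gamma$ acts trivially on $X$ if and only if it acts trivially on $Y$.
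\end{proposition}
\begin{proof}
Let $O$ be an orbit in $Y$ and put $\pi=\pi_{O}$.
It is enough to show that $\pi(D_{G})=1$.
In case (A) it then follows that $\pi(\Kn(G)\cap\Gamma)$ is an abelian normal subgroup of $P_{O}$, which is trivial by Proposition~\ref{prop:classical}(1).

Suppose that $k\in D_{G}$ and $\pi(k)\neq1$.
The element $k$ is the product of its restrictions to the parts of any finite compact-open partition of a suitable compact-open set.
By compactness, there is therefore a point $x\in X$ each of whose neighbourhoods contains a compact-open set $d$ with $\pi(k|_{d})\neq1$.
In particular $[k]_{x}\neq x$.
Since $G$ is spacious, $|O_{x}|\geq4$.
For each compact-open neighbourhood $e$ of $x$, put $M_{e}=\pi(D_{G}\cap\Gamma_{G}(e))$.
This group is non-trivial and normal in $\pi(D_{G})$, and so is subnormal in $P_{O}$.

Let $|O|\geq5$.
Choose $g\in\Gamma$ and $e$ such that $ge\cap e=\emptyset$.
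Then $M_{e}$ commutes with its conjugate by $\pi(g)$, contrary to Proposition~\ref{prop:classical}(1).

Otherwise we are in case (U), and $P_{O}$ is $\Sym(3)$ or $\Sym(4)$.
For small $e$ the group $M_{e}$ does not depend on $e$, and so it is centralized by $\pi(\Gamma^{0}_{x})$.
If $|O|=3$, then $M_{e}$ contains a $3$-cycle and $\pi(\Gamma^{0}_{x})$ is a $3$-group.
If $|O|=4$, then $M_{e}$ contains a double transposition and $\pi(\Gamma^{0}_{x})$ is a $2$-group.
The same holds for the conjugate subgroups $\Gamma^{0}_{x'}$, where $x'\in O_{x}$.
Thus $N_{O}$ contains all transpositions of $G$ in the first case, and all $3$-cycles of $G$ in the second, whose supports omit a point of $O_{x}$.
By Lemma~\ref{lem:basic}(1), every element of $\Gamma$ has the same germ at $x$ as some element of $N_{O}$.
Hence $P_{O}=\pi(\Gamma^{0}_{x})$ has prime power order, which is false.
\end{proof}

Write $K$ for the common kernel of the two actions.
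By Lemma~\ref{lem:derived} we have $D_{G}=D_{H}$, and we denote this group by $D$.
It is closed under restriction in both groupoids.

\begin{lemma}\label{lem:central}
Let $e\subseteq X$ be compact-open and let $k\in D\cap\Gamma_{G}(e)$.
If some $g\in\Gamma_{G}(X\setminus e)$ moves $y\in Y$, then $\germ{k}_{y}$ commutes with $\germ{l}_{y}$ for all $l\in D$.
\end{lemma}
\begin{proof}
Choose a compact-open neighbourhood $f$ of $y$ with $gf\cap f=\emptyset$.
Restricting $l$ in $H$, we may assume that $l\in\Gamma_{H}(f)$.
Since $k$ and $l$ act trivially on both spaces, $m=[k,l]$ lies in $\Gamma_{G}(e)\cap\Gamma_{H}(f)$.
It therefore commutes with $g$, and so $m\in\Gamma_{H}(f)\cap\Gamma_{H}(gf)=1$.
\end{proof}

\subsection{The wandering case}

The following definitions describe the two ways in which a point of $Y$ can be related to $X$.\\

\noindent
{\bf Definition.} A point $y\in Y$ is {\em regular} if $\Gamma^{0}_{x}\leq\Gamma_{y}$ for some $x\in X$.
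Six-point orbits $O\subseteq X$ and $O'\subseteq Y$ are {\em partners} if $N_{O}=N_{O'}$ but there is no equivariant bijection between them.
A point is {\em exceptional} if its orbit has a partner.\\

Denote the sets of regular and exceptional points of $Y$ by $Y_{r}$ and $Y_{e}$, and define $X_{r}$ and $X_{e}$ symmetrically.
All four sets are invariant.
Partners occur only in case (U), and are unique by Lemma~\ref{lem:basic}(3).

As in the classical treatment of the automorphisms of symmetric groups, we recognize $3$-cycles by the orders of their products.

\begin{lemma}\label{lem:transfer}
Let $c$ be a $3$-cycle of $H$ with wandering base $f$, and let $O\subseteq X$ be an orbit with $\pi_{O}(c)\neq1$.
\begin{enumerate}
\item Either $\pi_{O}(c)$ is a $3$-cycle or $|O|=6$. In both cases its normal closure in $P_{O}$ is $\Alt(O)$.
\item There is a point $y\in f$ such that $N_{O_{y}}\leq N_{O}$.
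\end{enumerate}
\end{lemma}
\begin{proof}
Put $\pi=\pi_{O}$.

(1) Each conjugate of $c$ acts on each orbit in $Y$ either trivially or as a $3$-cycle.
A product of two $3$-cycles has order dividing $30$.
Hence $(chch^{-1})^{30}\in K\leq N_{O}$ for all $h\in\Gamma$.

Suppose that $\pi(c)$ has at least two non-trivial cycles and that $|O|\geq7$.
Then $\pi(c)$ restricts to a permutation $a$ of type $3^{2}$ on a set $F$ of seven points, or of type $3^{3}$ on a set $F$ of nine points.
In the first case, identify $F$ with $\mathbb{Z}/7$ so that $a(i)=2i$, and put $b(i)=4i+1$.
In the second, identify $F$ with $(\mathbb{Z}/3)^{2}$ so that $a(i,j)=(i+1,j)$, and put $b(i,j)=(i,j+\varepsilon_{i})$, where $\varepsilon=(1,1,-1)$.
Then $b$ has the same cycle type as $a$, and $ab$ has order $7$ or $9$.
Since $a$ commutes with an odd permutation, $b$ is conjugate to $a$ by an even permutation of $F$.
By Lemma~\ref{lem:basic}(2), this permutation is induced by some $h\in\Gamma$, a contradiction.
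The statement about the normal closure follows from Lemma~\ref{lem:basic}(2) and the simplicity of $\Alt(6)$.

(2) For compact-open $d\subseteq f$, restrict the multisection of $c$ to $d$.
Let $\Sigma_{d}\leq\Gamma$ be the resulting image of $\Sym(3)$ in case (U), and of $\Alt(3)$ in case (A).
Let $L_{d}$ be the normal closure of $\pi(\Sigma_{d})$ in $P_{O}$.

Suppose that $\pi(c_{d})\neq1$.
Then $L_{d}$ contains $\Alt(O)$ by (1).
If $|O|=3$, then we are in case (U), and $L_{d}=\Sym(O)$ because it contains an element inverting $\pi(c_{d})$.
So in all cases $L_{d}$ has trivial centralizer.
Since $f$ is wandering, no orbit meets both $d$ and $f\setminus d$.
The normal closures of $\Sigma_{d}$ and $\Sigma_{f\setminus d}$ thus commute modulo $K$.
It follows that $L_{f\setminus d}=1$, and so $\pi(\Sigma_{d})=\pi(\Sigma_{f})$.

By compactness, there is a point $y\in f$ each of whose neighbourhoods contains a set $d$ with $\pi(c_{d})\neq1$.
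Let $g\in N_{O_{y}}$.
Then $g$ fixes neighbourhoods of $y$, $cy$ and $c^{2}y$ pointwise.
It therefore commutes modulo $K$ with $\Sigma_{d}$ for some such $d$, and so $\pi(g)$ centralizes $\pi(\Sigma_{f})$.
As $N_{O_{y}}$ is normal, $\pi(N_{O_{y}})$ centralizes $L_{f}$ and must be trivial.
\end{proof}

\begin{proposition}\label{prop:generic}
Every non-empty open subset of $W_{Y}$ contains a point $y$ such that $N_{O_{y}}=N_{O_{x}}$ for some $x\in W_{X}$.
Every such $y$ is regular or exceptional.
\end{proposition}
\begin{proof}
Choose a $3$-cycle $c$ of $H$ whose base $f$ is a non-empty wandering subset of the given open set.
The set of points of $X$ moved by $c$ is non-empty by Proposition~\ref{prop:kernel}, and meets each orbit in at most six points by Lemma~\ref{lem:transfer}(1).
By Lemma~\ref{lem:wander}, it contains the non-empty wandering base $e$ of a $3$-cycle $c'$ of $G$.
The element $c'$ acts non-trivially on some orbit $O'\subseteq Y$.
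Two applications of Lemma~\ref{lem:transfer}(2) give first $x\in e$ and then $y\in f$ such that
$$N_{O_{y}}\leq N_{O_{x}}\leq N_{O'}.$$
Now $\pi_{O_{x}}(c')$ lies in $\Alt(O_{x})$, which is the normal closure of $\pi_{O_{x}}(c)$.
Hence $c\notin N_{O'}$, and so $O'$ meets $f$ in a point $y'$.
If $y'\neq y$, then restricting $c$ to a neighbourhood of $y'$ that omits $y$ gives an element of $N_{O_{y}}\setminus N_{O'}$.
Thus $O'=O_{y}$ and the three kernels are equal.

For the last statement, let $y\in W_{Y}$ and $x\in W_{X}$ satisfy $N_{O_{y}}=N_{O_{x}}$.
Apply Lemma~\ref{lem:transfer}(1) to a $3$-cycle of $H$ with a wandering base containing $y$.
It shows that the induced isomorphism $P_{O_{y}}\to P_{O_{x}}$ carries $\Alt(O_{y})$ onto $\Alt(O_{x})$.
By Proposition~\ref{prop:classical}(2), either the two orbits are partners or there is an equivariant bijection between them.
In the latter case $\Gamma_{y}$ is the stabilizer of a point of $X$, and so $y$ is regular.
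\end{proof}

\subsection{The non-wandering case}

Put $\Omega_{X}=X\setminus\overline{W_{X}}$ and $\Omega_{Y}=Y\setminus\overline{W_{Y}}$.
Here we use Fremlin's theorem, as Medynets does in \cite{Med}.

\begin{proposition}\label{prop:regular}
The set $Y_{r}$ is closed and contains $\Omega_{Y}$.
\end{proposition}
\begin{proof}
Let $y$ be a point that is not regular.
For each $x\in X$, some element moving $y$ has identity germs near $x$.
Moreover, any element moving $y$ has identity germs off a compact-open subset of $X$.
Thus there are clopen sets $u_{1},\dots,u_{n}$ covering $X$ and elements $g_{i}\in\Gamma_{G}(X\setminus u_{i})$ that all move $y$.
Let $v$ be the open set of points of $Y$ moved by every $g_{i}$.
No point of $v$ is regular, and so $Y_{r}$ is closed.
It remains to show that $y\notin\Omega_{Y}$, for which we may assume $\Omega_{Y}\neq\emptyset$.

By Proposition~\ref{prop:generic} and continuity, an element of $\Gamma$ fixes $W_{X}$ pointwise if and only if it fixes $W_{Y}$ pointwise.
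These elements form a normal subgroup $\Lambda$.
The group $\Lambda/K$ acts faithfully on the complete Boolean algebras $\mathrm{RO}(\Omega_{X})$ and $\mathrm{RO}(\Omega_{Y})$ of regular open sets.
By Lemma~\ref{lem:wander}, each non-empty open subset of $\Omega_{X}$ contains four points of some orbit, and so contains the support of a non-empty multisection of degree four.
The image of $(1\,2)(3\,4)$ lies in $\Lambda$.
The same applies to $\Omega_{Y}$, and thus both actions have many involutions.

Theorem~\ref{thm:fremlin} provides a unique $\Lambda$-equivariant isomorphism $\beta\colon\mathrm{RO}(\Omega_{X})\to\mathrm{RO}(\Omega_{Y})$.
For $g\in\Gamma$, the map $g^{-1}\beta g$ is also $\Lambda$-equivariant, and so $\beta$ is $\Gamma$-equivariant.
Put $w_{i}=\beta(u_{i}\cap\Omega_{X})$.
The element $g_{i}$ fixes every regular open subset of $w_{i}$, and so fixes $w_{i}$ pointwise.
Hence $v$ misses $w_{1}\cup\dots\cup w_{n}$.
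This union is dense in $\Omega_{Y}$, so $y\notin\Omega_{Y}$.
\end{proof}

\begin{lemma}\label{lem:unique}
If $y\in Y_{r}$, then there is exactly one point $x\in X$ with $\Gamma^{0}_{x}\leq\Gamma_{y}$.
\end{lemma}
\begin{proof}
Suppose that $x\neq x'$ both have this property, and let $g\in\Gamma$ satisfy $gx\neq x'$.
By Lemma~\ref{lem:basic}(1), there is $h\in\Gamma^{0}_{x'}$ with $h^{-1}g\in\Gamma^{0}_{x}$, and so $g$ fixes $y$.
Thus every element that moves $y$ sends $x$ to $x'$.
Choose $g_{1},g_{2}$ such that $y,g_{1}y,g_{2}y$ are distinct.
Then $g_{1}^{-1}g_{2}$ moves $y$ and fixes $x$, a contradiction.
\end{proof}

We obtain an equivariant map $q\colon Y_{r}\to X$ and, by symmetry, an equivariant map $p\colon X_{r}\to Y$.

\subsection{Refinement: orbits with six points}

In this subsection we show that the exceptional points split off from the rest.

\begin{proposition}\label{prop:closed}
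The set $Y_{e}$ is closed.
\end{proposition}
\begin{proof}
We may assume that we are in case (U).
Let $y\in\overline{Y_{e}}$, and choose an ultrafilter on $Y_{e}$ converging to $y$.
For $i\in Y_{e}$, list its orbit as $i=y_{i}(1),\dots,y_{i}(6)$ and the partner orbit as $x_{i}(1),\dots,x_{i}(6)$.
Do this in such a way that the actions $\rho'_{i},\rho_{i}\colon\Gamma\to\Sym(6)$ on these lists satisfy $\rho_{i}=\alpha\rho'_{i}$.
Taking limits along the ultrafilter gives points $x(j)\in X\cup\{\infty\}$ and $y(j)\in Y\cup\{\infty\}$ of the one-point compactifications, together with homomorphisms $\rho$ and $\rho'$ such that $\rho=\alpha\rho'$.
We have $gx(j)=x(\rho(g)j)$.
Also, $\rho(g)$ fixes $j$ if $x(j)=\infty$ or $g\in\Gamma^{0}_{x(j)}$.
The same statements hold in $Y$.
Since $y(1)=y$ is moved by $\Gamma$, neither homomorphism is trivial.

The points $x(j)\neq\infty$ form a union of orbits, and the number of times that a point is listed is constant on each orbit.
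As orbits have at least three points, there are two possibilities.
\begin{enumerate}
\item[(a)] The list consists of one three-point orbit, with each point listed twice.
Then $\rho(\Gamma)\leq\mathbb{Z}/2\wr\Sym(3)$.
So $\rho(\Gamma)$ contains no $3$-cycle and its order divides $48$.
\item[(b)] No point of $X$ is listed twice.
Then $\rho(\Gamma)$ is the product of the symmetric groups of the listed orbits.
So it is $\Sym(n)$ with $3\leq n\leq6$, or $\Sym(3)\times\Sym(3)$, acting naturally and fixing any remaining letters.
\end{enumerate}
The same alternatives apply to $\rho'$.

Suppose that $\rho$ is as in (a).
A multisection through the three points gives a copy of $\Sym(3)$ in $\rho(\Gamma)$ whose non-trivial elements have types $2^{2}$ and $3^{2}$.
Therefore $\rho'(\Gamma)$ contains a $3$-cycle inverted by an involution of type $2^{2}$, and these move five letters between them.
It follows that $\rho'$ is as in (b), with image of order $120$, $720$ or $36$.
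None of these divides $48$.
By this contradiction and symmetry, both $\rho$ and $\rho'$ are as in (b).

Now $\rho'(\Gamma)$ contains a transposition, and so $\rho(\Gamma)$ contains an involution without fixed points.
The only group in (b) that does so is $\Sym(6)$.
Thus both lists are six-point orbits.
They are partners, and so $y\in Y_{e}$.
\end{proof}

\begin{proposition}\label{prop:points}
The space $Y$ is the disjoint union of the clopen sets $Y_{r}$ and $Y_{e}$, and likewise for $X$.
The map $q$ is a homeomorphism from $Y_{r}$ onto $X_{r}$.
\end{proposition}
\begin{proof}
By Propositions~\ref{prop:generic}, \ref{prop:regular} and~\ref{prop:closed}, the sets $Y_{r}$ and $Y_{e}$ are closed and their union is dense.
So they cover $Y$.
Suppose that an orbit $O'$ with partner $O$ consists of regular points.
The action on $O'$ is primitive and $q(O')$ is not a single point, so $q$ is injective on $O'$.
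Then $N_{q(O')}=N_{O'}=N_{O}$, which gives $q(O')=O$.
This contradicts the definition of partners.
Hence $Y_{r}\cap Y_{e}=\emptyset$.

Let $y\in Y_{r}$, and suppose that the orbit of $q(y)$ has a partner $O'$.
Then $y\notin O'$, so some transposition of $H$ fixes $y$ and acts on $O'$ as a transposition.
It moves every point of the orbit of $q(y)$, contrary to equivariance.
Thus $q(Y_{r})\subseteq X_{r}$ and, symmetrically, $p(X_{r})\subseteq Y_{r}$.
By equivariance $\Gamma_{y}\leq\Gamma_{pq(y)}$, and so $pq(y)=y$ by Lemma~\ref{lem:basic}(3).
Similarly $qp$ is the identity.
An equivariant bijection is a homeomorphism by Lemma~\ref{lem:basic}(4).
\end{proof}

\begin{proposition}\label{prop:principal}
The isotropy group of $H$ at each point of $Y_{e}$ is trivial.
\end{proposition}
\begin{proof}
We are in case (U), so $D=K$.
Let $O'\subseteq Y_{e}$ have partner $O$.
Since $Y_{e}$ is open and all its orbits have six points, $Y_{e}\subseteq W_{Y}$ by Lemma~\ref{lem:wander}.
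Hence the isotropy group at $y\in O'$ is $\Kn(H)_{y}$.

By restriction in $G$, the group $K$ is generated by the elements $k\in K\cap\Gamma_{G}(e)$, where $e$ is compact-open and contains at most one point of $O$.
For such $e$, the image of $\Gamma_{G}(X\setminus e)$ in $\Sym(O)$ contains a point stabilizer.
So $\Gamma_{G}(X\setminus e)$ is transitive on $O'$ by Proposition~\ref{prop:classical}(3).
Lemma~\ref{lem:central} now shows that the isotropy groups over $O'$ are abelian.

Let $\gamma$ be an arrow between distinct points $y,y'\in O'$.
For $k$ and $e$ as above, choose $b\in\Gamma_{G}(X\setminus e)$ with $by=y'$.
Then $b$ commutes with $k$, and $\gamma^{-1}\germ{b}_{y}$ lies in the abelian isotropy group at $y$.
It follows that
$$\germ{k}_{y'}=\germ{b}_{y}\germ{k}_{y}\germ{b}_{y}^{-1}=\gamma\germ{k}_{y}\gamma^{-1}.$$
The equality of the outer terms holds for generators of $K$, and so for all $k\in K$.
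Apply it to the restriction in $H$ of any $l\in K$ to a neighbourhood of $y$ that omits $y'$.
We get $\germ{l}_{y}=y$.
\end{proof}

\subsection{The arrows}

In this subsection we assume that $X=Y$ and that the two actions of $\Gamma$ coincide.
The germs in $G$ and in $H$ may still differ.

\begin{lemma}\label{lem:cycles}
If $c$ is a $3$-cycle of $G$ and $x$ lies outside its support, then $\germ{c}_{x}=x$.
Consequently $G$ and $H$ have the same $3$-cycles.
\end{lemma}
\begin{proof}
An element of $\Gamma^{0}_{x}$ fixes a neighbourhood of $x$ pointwise.
So $g\mapsto\germ{g}_{x}$ is a homomorphism from $\Gamma^{0}_{x}$ onto a subgroup $Q$ of $\Kn(H)_{x}$.
Put $D_{x}=\{\germ{l}_{x}\colon l\in D\}$ and let $Z$ be its centre.

Let $g\in\Gamma^{0}_{x}$ and $l\in D$.
Choose a compact-open neighbourhood $f$ of $x$ with $g\in\Gamma_{G}(X\setminus f)$.
Restricting in $G$, write $l=l_{0}l_{1}\cdots l_{n}$, where $l_{0}\in D\cap\Gamma_{G}(f)$, and $l_{i}\in D\cap\Gamma_{G}(e_{i})$ for $i\geq1$ with $e_{i}\subseteq X\setminus f$ compact-open.
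We may take the $e_{i}$ so small that each omits a point of $O_{x}\setminus\{x\}$ in case (U), and two such points in case (A).
Then a transposition or a $3$-cycle in $\Gamma_{G}(X\setminus e_{i})$ moves $x$.
By Lemma~\ref{lem:central}, $\germ{l_{i}}_{x}\in Z$ for $i\geq1$.
Since $g$ commutes with $l_{0}$, we have proved that $D_{x}=CZ$, where $C$ is the centralizer of $\germ{g}_{x}$ in $D_{x}$.

In case (U), we have $\germ{g}_{x}\in D_{x}$, and so $\germ{g}_{x}\in Z$.
Thus $Q$ is abelian.
The element $c$ is a commutator in the copy of $\Sym(3)$ given by its multisection, and this copy lies in $\Gamma^{0}_{x}$.
Hence $\germ{c}_{x}=x$.

In case (A), the group $D_{x}$ is the commutator subgroup of $\Kn(H)_{x}$.
So $[Q,Q]\leq D_{x}$, the group $Z$ is normalized by $Q$, and $[Q,D_{x}]\leq Z$ by the above.
Thus $Q$ is soluble.
By partitioning the base of $c$, we may assume that its multisection extends to one of degree five whose support omits $x$.
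Then $c$ lies in a copy of the perfect group $\Alt(5)$ inside $\Gamma^{0}_{x}$, and again $\germ{c}_{x}=x$.

The last statement follows from the characterization of $3$-cycles in Section~2, together with symmetry.
\end{proof}

In the next statement we write $\theta(g)$ for $g\in\Gamma$ regarded as a bisection of $H$.

\begin{proposition}\label{prop:arrows}
There are an isomorphism of topological groupoids $\Phi\colon G\to H$ and a homomorphism $z$ from $\Gamma$ to the centre of $\Un(H)$ such that $\theta(g)=z(g)\Phi(g)$ for all $g\in\Gamma$.
\end{proposition}
\begin{proof}
(Step~1). Let $\gamma$ be an arrow of $G$ from $x$ to a different point.
Choose a $3$-cycle $c$ with $[c]_{x}=\gamma$, and put $\Phi(\gamma)=\germ{c}_{x}$.
We show that any other choice $c'$ gives the same value.

If $|O_{x}|=3$, then $\germ{c^{-1}c'}_{x}$ lies in $\Kn(H)_{x}$, which is trivial because $H$ is spacious.
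Let $|O_{x}|\geq4$.
By comparing $c$ and $c'$ with a third choice if necessary, we may assume that $c^{2}x\neq c'^{2}x$.
By Lemma~\ref{lem:cycles}, restricting $c$ and $c'$ to a small base containing $x$ does not change their germs at $x$ in $H$.
After such a restriction, they are the elements $(1\,2\,3)$ and $(1\,2\,4)$ of one multisection of degree four.
Then $c^{-1}c'=(2\,4\,3)$ is a $3$-cycle whose support omits $x$, and so $\germ{c}_{x}=\germ{c'}_{x}$ by Lemma~\ref{lem:cycles}.

(Step~2). Let $\gamma\colon x\to x'$ and $\delta\colon x'\to x''$, where $x,x',x''$ are distinct.
There is a $3$-cycle $c$ containing both $\gamma$ and $\delta$, and then the $3$-cycle $c^{2}$ contains $\delta\gamma$.
Hence
\begin{equation}\label{eq:triangle}
\Phi(\delta\gamma)=\Phi(\delta)\Phi(\gamma).
\end{equation}
For an arbitrary arrow $\lambda\colon x\to x'$, choose $\gamma\colon w\to x$ with $w\neq x,x'$, and consider $\Phi(\lambda\gamma)\Phi(\gamma)^{-1}$.
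If $x\neq x'$, this equals $\Phi(\lambda)$ by (\ref{eq:triangle}).
If $x=x'$, we take it as the definition of $\Phi(\lambda)$.
This is independent of $\gamma$.
Indeed, two choices with different domains have the form $\gamma$ and $\gamma\varepsilon$, and (\ref{eq:triangle}) shows that $\Phi(\varepsilon)$ cancels.
Two choices with the same domain can be compared with a third.

Now let $\lambda\colon x\to x'$ and $\mu\colon x'\to x''$, where $x,x',x''$ are not all distinct.
Choose $\gamma\colon w\to x$ with $w\neq x,x',x''$.
Then
$$\Phi(\mu\lambda)=\Phi(\mu\lambda\gamma)\Phi(\lambda\gamma)^{-1}\cdot\Phi(\lambda\gamma)\Phi(\gamma)^{-1}=\Phi(\mu)\Phi(\lambda).$$
Thus $\Phi$ is a functor, and it fixes every identity.

(Step~3). By construction and Lemma~\ref{lem:cycles}, we have $\Phi([a]_{x})=\germ{a}_{x}$ for all $x$ whenever $a$ is a $3$-cycle.
The same therefore holds for all $a\in\An(G)=\An(H)$.
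These open bisections cover both groupoids, by Lemma~\ref{lem:basic}(1).
It follows that $\Phi$ is continuous, and that the functor constructed symmetrically is a continuous inverse.

(Step~4). For $g\in\Gamma$, put $z(g)=\Phi(g)^{-1}\theta(g)$.
Since $\Phi$ and $\theta$ agree on the normal subgroup $\An(G)$, the element $z(g)$ centralizes $\An(H)$.
It also acts trivially on $X$.
Every arrow $\gamma\colon x\to x'$ of $H$ is a germ of an element of $\An(H)$, so $\germ{z(g)}_{x'}\,\gamma=\gamma\,\germ{z(g)}_{x}$.
Hence $z(g)$ is central in $\Un(H)$, and it follows that $z$ is a homomorphism.
\end{proof}

\subsection{Conclusion}

Suppose first that there are no exceptional points.
By Proposition~\ref{prop:points}, we may identify $X$ and $Y$ equivariantly and apply Proposition~\ref{prop:arrows}.
Since $X_{e}$ is open and its orbits have six points, this proves Theorem~\ref{thm:THREE} and the last sentence of Theorem~\ref{thm:TWO}.

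It remains to treat case (U) when $X$ and $Y$ are $\sigma$-compact.
Denote the restrictions of $G$ to $X_{r}$ and $X_{e}$ by $G_{r}$ and $G_{e}$, and similarly for $H$.
Then
$$\Un(G)=\Un(G_{r})\times\Un(G_{e}),\qquad\Un(H)=\Un(H_{r})\times\Un(H_{e}).$$
By Proposition~\ref{prop:principal}, each first factor is the intersection of the kernels of the exceptional orbits.
Partners have the same kernel, so $\theta$ carries $\Un(G_{r})$ onto $\Un(H_{r})$.
On this factor $\theta$ has the required form by Propositions~\ref{prop:points} and~\ref{prop:arrows}.
For $b\in\Un(G_{e})$, write $\theta(1,b)=(z'(b),\theta_{e}(b))$.
Then $\theta_{e}$ is an isomorphism, and $z'(b)$ is central because it commutes with $\Un(H_{r})$.

The support of a multisection of degree six in $X_{e}$ is an invariant compact-open set, over which $G$ is the product of the base with $R_{6}$.
Countably many such sets cover $X_{e}$, and by taking differences we may make them disjoint.
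Thus $G_{e}\cong B\times R_{6}$ and, similarly, $H_{e}\cong B'\times R_{6}$.
Taking partners is a bijection $B\to B'$.
It is a homeomorphism because, in both spaces, the compact-open sets are precisely the sets $\{O\colon g\notin N_{O}\}$ with $g\in\Gamma$.
So we may identify $B$ with $B'$.

For $b\in C_{c}(B,\Sym(6))$ and $O\in B$, we now have $\theta_{e}(b)(O)=\alpha_{O}(b(O))$, where each $\alpha_{O}$ is an outer automorphism of $\Sym(6)$.
Evaluating on functions that are constant on a compact-open set shows that $\alpha_{O}$ is locally constant in $O$.
After a locally constant relabelling of the orbits of $H_{e}$, we may therefore assume that $\alpha_{O}=\alpha$ for all $O$.
This identifies $G_{e}$ with $H_{e}$ in such a way that $\theta_{e}(b)=\alpha\circ b$.
Theorem~\ref{thm:TWO} follows, and with it Theorem~\ref{thm:ONE}. \qed

\section{Proof of Theorem~\ref{thm:FOUR}}

Let $\mathcal{C}$ be the Cantor space.
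For a finite group $F$, let $C(\mathcal{C},F)$ be the group of locally constant functions $\mathcal{C}\to F$.
Part (4) is shown by the automorphism $\alpha$ of $\Un(R_{6})=\Sym(6)$.
We construct the other three examples in turn.

\subsection{Orbits with three points}

Put $G_{n}=\mathcal{C}\times R_{n}\times\mathbb{Z}/2$, so that $\Un(G_{n})=C(\mathcal{C},\mathbb{Z}/2\wr\Sym(n))$.
For odd $n$ we have $\mathbb{Z}/2\wr\Sym(n)=\mathbb{Z}/2\times F_{n}$, where $F_{n}$ consists of the elements whose component in $(\mathbb{Z}/2)^{n}$ has even weight.
Moreover $F_{3}\cong\Sym(4)$.
The group $E=C(\mathcal{C},\mathbb{Z}/2)$ is a vector space of countably infinite dimension over $\mathbb{Z}/2$, so $E\times E\cong E$.
Therefore
$$\Un(G_{3}\sqcup G_{5})\cong E\times C(\mathcal{C},\Sym(4))\times E\times C(\mathcal{C},F_{5})\cong\Un((\mathcal{C}\times R_{4})\sqcup G_{5}).$$
The first groupoid has orbits of sizes three and five, and the second has orbits of sizes four and five.
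This proves (1).

\subsection{Orbits with two points}

Fix $c_{0}\in\mathcal{C}$.
For $P\leq\Sym(6)$, put $\Gamma_{P}=\{g\in C(\mathcal{C},\Sym(6))\colon g(c_{0})\in P\}$.
Let $P$ be the centralizer of $(1\,2)(3\,4)(5\,6)$, and let $P'$ be the centralizer of $(1\,2)$.
Some outer automorphism carries $P$ onto $P'$, and so $\Gamma_{P}\cong\Gamma_{P'}$.

Let $H$ be obtained from $\mathcal{C}\times R_{6}$ by deleting the arrows over $c_{0}$ between $\{1,2\}$ and $\{3,4,5,6\}$.
This is an open principal subgroupoid with $\Un(H)=\Gamma_{P'}$.
Its orbits have sizes two, four and six.

Let $X$ be the quotient of $\mathcal{C}\times\{1,\dots,6\}$ that identifies $(c_{0},2j-1)$ with $(c_{0},2j)$ for $j=1,2,3$.
This is a Cantor space on which $\Gamma_{P}$ acts faithfully.
Let $G$ be the groupoid of germs of this action.
It is effective and second countable, and its orbits have sizes three and six.
An element fixing one of the three identified points either fixes a neighbourhood of it, or exchanges the two sheets and moves every other nearby point.
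So each element has identity germs on a clopen set, and $G$ is Hausdorff.
A homeomorphism of $X$ that agrees locally with elements of $\Gamma_{P}$ permutes the six sheets in a locally constant way and preserves the three pairs over $c_{0}$.
Hence $\Un(G)=\Gamma_{P}$.
This proves (2).

\subsection{Spaces that are not $\sigma$-compact}

Give $\mathbb{N}$ and $I=\{0,1\}^{\mathbb{N}}$ the discrete topology, and let $\mathbb{N}^{+}$ and $I^{+}$ be their one-point compactifications.
Put $B=(I^{+}\times\mathbb{N}^{+})\setminus\{(\infty,\infty)\}$.
It is the union of the open sets $B_{1}=I\times\mathbb{N}^{+}$ and $B_{2}=I^{+}\times\mathbb{N}$.

For an involution $\sigma\in\Sym(6)$, glue $B_{1}\times\{1,\dots,6\}$ to $B_{2}\times\{1,\dots,6\}$ by means of the permutation $\sigma^{\delta(n)}$ over each point $(\delta,n)\in I\times\mathbb{N}$.
This gives a six-sheeted covering $X_{\sigma}\to B$, and so a principal ample groupoid $G_{\sigma}=X_{\sigma}\times_{B}X_{\sigma}$.
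An element of $\Un(G_{\sigma})$ is a pair of locally constant functions $B_{i}\to\Sym(6)$ that are trivial off a compact subset of $B$ and are conjugate by $\sigma^{\delta(n)}$ at each $(\delta,n)$.
Composition with $\alpha$ therefore gives $\Un(G_{\sigma})\cong\Un(G_{\alpha(\sigma)})$.

Take $\sigma=(1\,2)$.
The sixth sheet is an open set that meets each orbit of $G_{\sigma}$ exactly once.
Suppose that $G_{\alpha(\sigma)}$ also had such a set.
It would give locally constant functions $u_{i}\colon B_{i}\to\{1,\dots,6\}$ with
$$u_{2}(\delta,n)=\alpha(\sigma)^{\delta(n)}u_{1}(\delta,n).$$
Since $\alpha(\sigma)$ has no fixed points, $\delta(n)=0$ precisely when $u_{1}(\delta,n)=u_{2}(\delta,n)$.
For all but countably many $\delta$, we have $u_{2}(\delta,n)=u_{2}(\infty,n)$ for every $n$.
Each such $\delta$ is then determined by the sequence $u_{1}(\delta,\cdot)$, which is eventually constant.
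There are only countably many such sequences, whereas $I$ is uncountable.
Thus $G_{\sigma}$ and $G_{\alpha(\sigma)}$ are not isomorphic, which proves (3). \qed

\begin{thebibliography}{99}

\bibitem{Brothier} A.~Brothier, Classification of Thompson related groups arising from Jones technology II, arXiv:2011.13124.

\bibitem{DNL} C.~De Nicola Larsen, Rigidity and automorphisms of groups constructed using Jones' technology, arXiv:2312.15732.

\bibitem{DM} J.~D.~Dixon, B.~Mortimer, {\em Permutation groups}, Graduate Texts in Mathematics {\bf 163}, Springer, 1996.

\bibitem{Fremlin} D.~H.~Fremlin, {\em Measure theory, Volume 3: Measure algebras}, 2nd Edition, Torres Fremlin, 2012.

\bibitem{Lawson16} M.~V.~Lawson, Subgroups of the group of homeomorphisms of the Cantor space and a duality between a class of inverse monoids and a class of Hausdorff \'etale groupoids, arXiv:1501.06824.

\bibitem{Lawson17} M.~V.~Lawson, Tarski monoids: Matui's spatial realization theorem, arXiv:1704.03674.

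\bibitem{Lawson22} M.~V.~Lawson, Non-commutative Stone duality, arXiv:2207.02686.

\bibitem{LL} M.~V.~Lawson, D.~H.~Lenz, Pseudogroups and their \'etale groupoids, {\em Adv. Math.} {\bf 244} (2013), 117--170.

\bibitem{MB} N.~Matte Bon, Rigidity properties of full groups of pseudogroups over the Cantor set, arXiv:1801.10133.

\bibitem{Matui} H.~Matui, Topological full groups of one-sided shifts of finite type, {\em J. Reine Angew. Math.} {\bf 705} (2015), 35--84.

\bibitem{Med} K.~Medynets, Full groups and orbit equivalence in Cantor dynamics, arXiv:1006.1145.

\bibitem{Nek} V.~Nekrashevych, Simple groups of dynamical origin, {\em Ergodic Theory Dynam. Systems} {\bf 39} (2019), 707--732.

\bibitem{NO} P.~Nyland, E.~Ortega, Topological full groups of ample groupoids with applications to graph algebras, arXiv:1806.11087.

\bibitem{Ore} O.~Ore, Theory of monomial groups, {\em Trans. Amer. Math. Soc.} {\bf 51} (1942), 15--64.

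\bibitem{PW} M.~Palmer, X.~Wu, Embedding groups into acyclic groups, arXiv:2510.16879.

\bibitem{Rubin1} M.~Rubin, On the reconstruction of topological spaces from their groups of homeomorphisms, {\em Trans. Amer. Math. Soc.} {\bf 312} (1989), 487--538.

\bibitem{Rubin2} M.~Rubin, On the reconstruction of Boolean algebras from their automorphism groups, in {\em Handbook of Boolean algebras, Volume 2}, North-Holland, 1989.

\bibitem{Shelah} S.~Shelah, Every two elementarily equivalent models have isomorphic ultrapowers, {\em Israel J. Math.} {\bf 10} (1971), 224--233.

\end{thebibliography}
\end{document}
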